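\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand\R{{\mathbb{R}}}
\newcommand\CC{{\mathbb{C}}}
\newcommand\gH{{\mathfrak{H}}}
\newcommand\ga{{\mathfrak{a}}}
\newcommand\gb{{\mathfrak{b}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cK{{\mathcal{K}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cM{{\mathcal{M}}}
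\newcommand\cN{{\mathcal{N}}}
\newcommand\I{{\rm{i}}}
\newcommand\inc{{\rm{in}}}
\newcommand\out{{\rm{out}}}
\newcommand\ess{{\rm{ess}}}

\title{Half-range completeness for indefinite Sturm--Liouville operators with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove half-range completeness for every regular Sturm--Liouville problem $-(py')'+qy=\lambda\omega y$ with $p>0$ and an indefinite weight $\omega\neq0$ a.e. Nothing is assumed about the set where $\omega$ changes sign, and the operator need not be similar to a self-adjoint one. The same holds for second order elliptic operators on bounded open sets and for $J$-positive periodic operators on the line. In the left-definite case we deduce a Parseval identity and the unique solvability of the corresponding forward-backward parabolic equation. The result fails for operators of order four. It can also fail at the critical point $0$, and for the Neumann problem on the half-line with a periodic weight of mean zero we find exactly when this happens.
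\end{abstract}

\section{Introduction}\label{intro}

This paper deals with the eigenvalue problem
\begin{equation}\label{I_01}
-(p(x)y')'+q(x)y=\lambda\,\omega(x)y,\qquad x\in(a,b),
\end{equation}
where $1/p$, $q$, $\omega$ are real and locally integrable, $p>0$ and $\omega\ne0$ a.e., and $\omega$ takes both signs. Self-adjoint boundary conditions give rise to two operators in $L^2((a,b),|\omega|)$,
\begin{equation}\label{I_02}
A=\frac1{|\omega|}\Big(-\frac{d}{dx}\,p\,\frac{d}{dx}+q\Big),\qquad L=JA,\qquad\text{where }Jf=(\sgn\omega)f.
\end{equation}
The first is self-adjoint. The second is self-adjoint with respect to the indefinite inner product $[f,g]=\int f\overline g\,\omega\,dx$.

One arrives at \eqref{I_01} by separating variables in the forward-backward parabolic equation
\begin{equation}\label{I_03}
\omega(x)u_t=(p(x)u_x)_x-q(x)u,\qquad t>0 .
\end{equation}
Put $X_\pm=\{x:\pm\omega(x)>0\}$ and suppose for the moment that $A$ is positive definite and has discrete spectrum. The initial value for \eqref{I_03} can be prescribed only on $X_+$, and only the eigenfunctions with positive eigenvalues produce decaying solutions. This leads to the problem of \emph{half-range completeness}: do these eigenfunctions, restricted to $X_+$, span a dense subspace of $L^2(X_+,\omega)$?

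The question goes back to the work of Bethe, Rose and Smith \cite{BRS} on electron scattering. It was answered for their equation by Beals \cite{Be77}, following the study of a model equation by Baouendi and Grisvard \cite{BG}. General results were obtained in \cite{Be85, CL, KKLZ, Py89}; see \cite{FL, Py02} for elliptic operators and \cite{GMP, Kar} for abstract kinetic equations. The established route is to impose conditions on $\omega$ near its turning points and to show that $\infty$ is a regular critical point of $L$. Then $L$ is similar to a self-adjoint operator, the eigenfunctions form a Riesz basis, and the half-range statement follows. (In part of the literature the word ``completeness'' refers to this basis property. We use it in its literal sense.) This application is the motivation given for the similarity problem in \cite{Ko11}.

However, similarity often fails. The eigenfunctions need not form a Riesz basis when there are infinitely many turning points \cite{Py89}, or even when there is only one \cite{Fl98, Vol}. For odd weights, criteria were found by Parfenov \cite{Par} and Kostenko \cite{Ko13}; see \cite{CDT, CFK} for further developments. For periodic coefficients, Kostenko \cite{Ko11} showed that $0$ is a singular critical point as soon as it is a critical point. To the best of our knowledge, it has remained unknown whether half-range completeness holds for general weights.

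We show that it does. \emph{Every regular problem \eqref{I_01} has the half-range completeness property, whatever the weight and the self-adjoint boundary conditions. Moreover, the half-range system is minimal} (Corollary \ref{cor_disc}). Positivity of $A$ is not required; without it, a finite number of root functions have to be selected in the usual way. The same result holds for elliptic operators with measurable coefficients on arbitrary bounded open sets. Both statements are special cases of Theorem \ref{th_main}, which also covers singular problems with $\inf\sigma_\ess(A)>0$.

If $A$ is positive definite and the eigenfunctions are normalized by $[\varphi_n,\varphi_k]=(\sgn\lambda_n)\delta_{nk}$, then half-range completeness for both signs is equivalent to the Parseval identity
\begin{equation}\label{I_04}
\int_a^b|f|^2\omega\,dx+\sum_{\lambda_n<0}|[f,\varphi_n]|^2=\sum_{\lambda_n>0}|[f,\varphi_n]|^2,\qquad f\in L^2((a,b),|\omega|).
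\end{equation}
Thus the two series may diverge, but only simultaneously. We also obtain existence, uniqueness and the energy identity for \eqref{I_03} with arbitrary square integrable data (Theorem \ref{th_wp}). None of this requires similarity.

The theorem has two limitations, and both are real. First, it is specific to order two: Example \ref{ex_4} gives a regular left-definite problem $(py'')''=\lambda\omega y$ for which half-range completeness fails. Secondly, the critical point $0$ behaves differently from $\infty$. Every $J$-positive periodic operator on $\R$ is half-range complete (Corollary \ref{cor_per}), in spite of the singularity found in \cite{Ko11}. On the half-line there is a threshold. \emph{Let $p=1$, $q=0$, let $\omega$ be periodic with mean zero, and impose the Neumann condition at $0$. Then half-range completeness on $X_+$ holds if and only if the mean of $W(x)=\int_0^x\omega$ does not exceed its standard deviation} (Theorem \ref{th_zero}). In particular, on the whole line it holds for the weight $\sgn\sin x$ and fails for the weight $\sgn\sin|x|$.

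Our approach replaces the analysis of turning points by the maximum principle. It provides solutions of \eqref{I_03} that stay bounded up to the boundary for a dense set of data, and a duality argument does the rest. The role of positivity in half-range problems is known from transport theory \cite{GMP}, whose iteration scheme we use in Lemma \ref{lem_exist}, and from the Wiener--Hopf factorization of Markov processes \cite{BRW, LMRW}. Theorem \ref{th_zero} was suggested by the non-symmetric elliptic equation of Kenig, Koch, Pipher and Toro \cite{KKPT} (see also \cite{Ax}), which is formally the homogenized form of \eqref{I_03} in that situation. A similar threshold is known for trigonometric systems with a phase shift \cite{Moi}.

The paper is organized as follows. Section \ref{sec_II} recalls some facts on Krein spaces and introduces the class of operators we work with. In Subsection \ref{ss_fb} we solve the forward-backward equation on short time intervals. The main theorem and its consequences are proved in Subsection \ref{ss_inf}, and the critical point $0$ is studied in Subsection \ref{ss_zero}. Subsection \ref{ss_ex} contains examples.

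\textbf{Notation.} We write $\sigma(\cdot)$, $\sigma_\ess(\cdot)$ and $\rho(\cdot)$ for the spectrum, the essential spectrum and the resolvent set, with $\inf\emptyset=+\infty$. The orthogonal companion of $\cL$ with respect to $[\cdot,\cdot]$ is $\cL^{[\perp]}$. The Hardy space of the unit disc is $H^2$, and $C$ denotes positive constants.

\section{Preliminaries}\label{sec_II}

\subsection{Half-range completeness in Krein spaces}

We refer to \cite{Bog, Lan} for the basic notions. Let $\cK$ be a Krein space with fundamental projections $P_\pm$. On a closed nonnegative subspace $\cL$ the projection $P_+$ is bounded below, and
\begin{equation}\label{II_max}
\cL\text{ is maximal nonnegative}\iff P_+\cL=P_+\cK\iff \cL^{[\perp]}\text{ is nonpositive}.
\end{equation}
The analogous statement holds for nonpositive subspaces. In both cases we simply say that $\cL$ is \emph{maximal}.

Let $L$ be an injective nonnegative self-adjoint operator in $\cK$ with $\rho(L)\ne\emptyset$. Its spectrum is real, and it has a spectral function $E$. Let $\Delta$ run through the compact intervals in $\pm(0,\infty)$ and put
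\[
\cL_\pm=\cL_\pm(L):=\overline{\textstyle\bigcup_\Delta E(\Delta)\cK},\qquad \Sigma_\pm(f):=\sup_\Delta\big(\pm[E(\Delta)f,f]\big)\in[0,\infty].
\]
The subspaces $\cL_+$ and $\cL_-$ are nonnegative and nonpositive, respectively, and orthogonal to each other. By \eqref{II_max}, half-range completeness means that they are maximal. If the spectrum is discrete, then $\Sigma_\pm(f)$ are the sums in \eqref{I_04}.

\begin{lemma}\label{lem_pars}
The subspace $\cL_+$ is maximal if and only if $[f,f]+\Sigma_-(f)\le\Sigma_+(f)$ for all $f\in\cK$. The subspace $\cL_-$ is maximal if and only if the reverse inequality holds for all $f\in\cK$.
\end{lemma}
\begin{proof}
For $\Delta\subset(0,\infty)$ the operator $E(\Delta)$ is the orthogonal projection onto a positive subspace. Hence
\[
\Sigma_+(f)=\sup_{\varphi\in\cL_+}\big([f,f]-[f-\varphi,f-\varphi]\big).
\]
If $\cL_+$ is maximal, we may choose $\varphi$ with $P_+\varphi=P_+f$, which gives $[f,f]\le\Sigma_+(f)$. Applying this to $f-E(\Delta)f$ with $\Delta\subset(-\infty,0)$ yields the required inequality. Conversely, $\Sigma_+$ vanishes on $\cL_+^{[\perp]}$, so the inequality implies that $\cL_+^{[\perp]}$ is nonpositive. The second claim follows by changing the signs of $L$ and $[\cdot,\cdot]$.
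\end{proof}

Now let $L$ be any self-adjoint operator in $\cK$. We say that an orthogonal decomposition $\cK=\cK_0[\dotplus]\cK_1$ \emph{separates $\infty$} if $L=L_0\dotplus L_1$, where $L_0$ is bounded in $\cK_0$, and $L_1$ is nonnegative and boundedly invertible in $\cK_1$. Such a decomposition exists if $\rho(L)\neq\emptyset$ and the form $[Lf,f]$ has finitely many negative squares. Indeed, $L$ then has a definitizing polynomial $z\,r(z)\overline{r(\overline z)}$, and one takes for $\cK_0$ the spectral subspace of a disc $|z|\le R$ that contains the zeros of $r$ in its interior (see \cite{CL, Lan}).

We shall use the standard self-adjoint realization of $L_1$ (cf. \cite{Be85, GMP}). Let $J_1$ be a fundamental symmetry of $\cK_1$, let $A_1=J_1L_1$, and let $\cE$ be the completion of $\cK_1$ in the norm
\[
\|f\|_\cE=[L_1^{-1}f,f]^{1/2}=\|A_1^{-1/2}J_1f\|.
\]
The map $A_1^{-1/2}J_1$ extends to a unitary operator from $\cE$ onto $\cK_1$. It transforms $L_1^{-1}$ into the bounded injective self-adjoint operator $A_1^{-1/2}J_1A_1^{-1/2}$. Therefore $L_1$ extends to a boundedly invertible self-adjoint operator $\Lambda$ in $\cE$, with $\dom\Lambda=\dom A_1^{1/2}$ and $\|\Lambda g\|_\cE=\|A_1^{1/2}g\|$. The embeddings
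\[
\dom\Lambda^2\subset\dom L_1\subset\dom\Lambda\subset\cK_1\subset\cE
\]
are continuous, and
\begin{equation}\label{II_dual}
[f,g]=(f,\Lambda g)_\cE,\qquad f\in\cK_1,\ g\in\dom\Lambda .
\end{equation}
On bounded intervals the spectral function of $L_1$ is the restriction of that of $\Lambda$; we denote both by $E$. If $E_\pm$ are the spectral projections of $\Lambda$ for the two half-lines, then
\begin{equation}\label{II_E}
E_\pm\dom\Lambda\subset\cL_\pm(L_1)\subset E_\pm\cE,\qquad \Sigma_\pm(f)=\big\||\Lambda|^{1/2}E_\pm f\big\|_\cE^2,\quad f\in\cK_1 .
\end{equation}

\subsection{Dominated semigroups}

Let $\gH=L^2(X,m)$ be separable, where $m$ is a $\sigma$-finite measure, and let $X=X_+\cup X_-$ be an \emph{arbitrary} measurable partition. Denote by $P_\pm$ the multiplication by the indicator of $X_\pm$, and put $J=P_+-P_-$ and $[f,g]=(Jf,g)$. Let $A$ be a lower semibounded self-adjoint operator in $\gH$ with closed form $\ga$, and let $L=JA$.

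\begin{hypothesis}\label{hyp}
There is a lower semibounded self-adjoint operator $B$ in $\gH$ such that
\begin{equation}\label{II_dom}
|e^{-tA}f|\le e^{-tB}|f|,\qquad f\in\gH,\ t>0,
\end{equation}
and one of the following conditions holds:
\begin{itemize}
\item[$(a)$] $\inf\sigma_\ess(A)>0$ and $\inf\sigma_\ess(B)>0$;
\item[$(b)$] $A=B\ge0$ and $\rho(L)\ne\emptyset$.
\end{itemize}
\end{hypothesis}

For $B=A$, inequality \eqref{II_dom} says that $e^{-tA}$ preserves positivity. Note that the hypothesis is unchanged if $J$ is replaced by $-J$.

\begin{proposition}\label{prop_ex}
Let $dm=|\omega|dx$, where $\omega\ne0$ a.e. Hypothesis \ref{hyp}$(a)$ holds in the following cases.
\begin{itemize}
\item[$(i)$] $A$ is the operator \eqref{I_02} on a finite interval, with $1/p,q,\omega\in L^1(a,b)$ and any self-adjoint boundary conditions.
\item[$(ii)$] $A=|\omega|^{-1}(-\operatorname{div}p\nabla+q)$ with the Dirichlet condition on a bounded open set $X\subset\R^d$, $d\ge2$. Here $p$ is a bounded, measurable, real symmetric, uniformly positive definite matrix, and $q,\omega\in L^r(X)$ are real, $r>d/2$.
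\item[$(iii)$] $A$ is the Friedrichs realization of a semibounded singular expression \eqref{I_02}, and $\inf\sigma_\ess(A)>0$.
\end{itemize}
In cases $(i)$ and $(ii)$ the spectrum of $A$ is discrete.
\end{proposition}
\begin{proof}
In case $(ii)$ the embedding $W^{1,2}_0(X)\subset\gH$ is compact and injective, and the form $\int|q||f|^2$ is compact on $W^{1,2}_0(X)$. By Ehrling's lemma $\ga$ is closed and semibounded on this space, and the spectrum is discrete. In cases $(ii)$ and $(iii)$ the semigroup preserves positivity by the Beurling--Deny criterion, so we take $B=A$.

In case $(i)$ put $\Gamma f=(f(a),f(b))$ and $\ga_0[f]=\int_a^b(p|f'|^2+q|f|^2)dx$ for absolutely continuous $f$ with $\sqrt p f'\in L^2$. There are a subspace $\cN\subset\CC^2$ and a Hermitian matrix $\Theta$ such that $\ga[f]=\ga_0[f]+(\Theta\Gamma f,\Gamma f)$, with the domain given by $\Gamma f\in\cN$. Let $\cN'$ be the span of the vectors $(|\xi_1|,|\xi_2|)$, $\xi\in\cN$, and let $B$ be the operator of the form
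\[
\gb[f]=\ga_0[f]-\|\Theta\|\,|f(a)+f(b)|^2,\qquad \Gamma f\in\cN'.
\]
Both operators are regular, so their spectra are discrete. The form $\gb$ is real and $\gb[|f|]\le\gb[f]$, so $e^{-tB}$ preserves positivity. By Ouhabaz's criterion \cite[Chapter 2]{Ouh}, \eqref{II_dom} holds provided that, for $f\in\dom\ga$ and $w\in\dom\gb$ with $0\le w\le|f|$,
\[
|f|\in\dom\gb,\qquad w\sgn f\in\dom\ga,\qquad \re\ga[f,w\sgn f]\ge\gb[|f|,w].
\]
The boundary conditions are satisfied by the choice of $\cN'$. The inequality follows from $\re\big(f'\,\overline{(w\sgn f)'}\big)\ge|f|'w'$ and
\[
|(\Theta\Gamma f,\Gamma(w\sgn f))|\le\|\Theta\|\,(|f(a)|+|f(b)|)(w(a)+w(b)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_res}
Assume Hypothesis \ref{hyp}, and let $\kappa>0$ be such that $B+\kappa\ge1$. Then
\begin{equation}\label{II_res}
\limsup_{\tau\to\pm\infty}\ \kappa\,\|(B+\kappa+\I\tau J)^{-1}\|<1 .
\end{equation}
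Moreover, $\rho(L)\ne\emptyset$, and there is a decomposition of $\gH$ that separates $\infty$.
\end{lemma}
\begin{proof}
$(a)$ Put $D=B+\kappa$. Then
\[
(D+\I\tau J)^{-1}=D^{-1/2}Z_\tau D^{-1/2},\qquad Z_\tau=(I+\I\tau D^{-1/2}JD^{-1/2})^{-1}.
\]
Since $D^{-1/2}JD^{-1/2}$ is self-adjoint and injective, the contractions $Z_\tau$ and $Z_\tau^*$ tend to zero strongly. If $0<\beta<\inf\sigma_\ess(B)$, then $D^{-1/2}$ is the sum of a finite rank operator and an operator of norm at most $(\kappa+\beta)^{-1/2}$. So the left-hand side of \eqref{II_res} is at most $\kappa/(\kappa+\beta)$. By \eqref{II_dom} we have $A+\kappa\ge1$, and the same argument applies to $A$. Hence $A+\I\tau J=J(L+\I\tau)$ is boundedly invertible for large $|\tau|$.

$(b)$ The spectrum of $L$ is real, so $R=(A+\I J)^{-1}$ is bounded. So is $A^{1/2}R^*$, and thus $\|RAu\|\le C\|A^{1/2}u\|$ for $u\in\dom A$. Let $|\tau|\ge1$ and $f=(A+\I\tau J)u$. Then
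\[
\|A^{1/2}u\|^2=\re(f,u),\qquad u=R\big((1-\tau^{-1})Au+\tau^{-1}f\big).
\]
It follows that $\|u\|\le C\|f\|$ uniformly in $\tau$. Therefore $\|f+\kappa u\|^2\ge(C^{-2}+\kappa^2)\|u\|^2$, which gives \eqref{II_res}.

In both cases $[Lf,f]=(Af,f)$ has finitely many negative squares. This proves the last claim.
\end{proof}

\section{Half-range completeness}\label{sec_III}

\subsection{The forward-backward equation}\label{ss_fb}

In this subsection we assume Hypothesis \ref{hyp} and fix a decomposition $\gH=\cK_0[\dotplus]\cK_1$ that separates $\infty$. The abstract form of \eqref{I_03} is
\begin{equation}\label{III_eq}
Ju'(t)+Au(t)=0,\qquad 0<t<T .
\end{equation}
It is essential that the following definition does not restrict the growth of $\|u(t)\|$ near the endpoints.

\begin{definition}
A \emph{solution} of $Ju'+Au=F$ on $[0,T]$ is a function $u\in L^1_{\rm loc}((0,T);\gH)$, together with vectors $u(0),u(T)\in\gH$, such that for every $\varphi\in\dom A$
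\[
\frac d{dt}[u(t),\varphi]=(F(t),\varphi)-(u(t),A\varphi)
\]
in the sense of distributions, and $[u(t),\varphi]$ tends to $[u(0),\varphi]$ as $t\to0$ and to $[u(T),\varphi]$ as $t\to T$. Its \emph{incoming} and \emph{outgoing data} are
\[
u_\inc=P_+u(0)+P_-u(T),\qquad u_\out=P_-u(0)+P_+u(T).
\]
\end{definition}

Observe that
\begin{equation}\label{III_io}
\|u_\inc\|^2-\|u_\out\|^2=[u(0),u(0)]-[u(T),u(T)] .
\end{equation}

\begin{lemma}\label{lem_rec}
Let $u$ be a solution of \eqref{III_eq}, with components $u_0\in\cK_0$ and $u_1\in\cK_1$. Then
\begin{equation}\label{III_rep}
u(t)=e^{-tL_0}u_0(0)+e^{-t\Lambda}E_+u_1(0)+e^{(T-t)\Lambda}E_-u_1(T).
\end{equation}
In particular, $u$ is smooth on $(0,T)$ with values in $\dom A$, and $\frac d{dt}[u,u]=-2\ga[u]$ there. If $v$ is another solution and $\sup_t\|v(t)\|<\infty$, then
\begin{equation}\label{III_rec}
(u_\inc,v_\out)=(u_\out,v_\inc).
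\end{equation}
\end{lemma}
\begin{proof}
Take $\varphi$ in $\cK_0$ or in $E(\Delta)\cE$, where $\Delta$ is bounded. We see that $u_0$ and $E(\Delta)u_1$ solve linear equations with the bounded coefficients $L_0$ and $\Lambda E(\Delta)$, and attain their boundary values. This gives \eqref{III_rep}.

For $s,t\in(0,T)$ the two partial derivatives of $[u(t),v(s)]$ coincide, because $L$ is symmetric with respect to $[\cdot,\cdot]$. Hence $[u(t),v(s)]=\phi(t+s)$, where $\phi$ is continuous on $(0,2T)$. Since $v(s)\in\dom A$, we may let $t\to0$ and $t\to T$:
\[
[u(0),v(s)]=\phi(s),\qquad [u(T),v(s)]=\phi(T+s),\qquad 0<s<T .
\]
Being bounded, $v$ is weakly continuous on $[0,T]$. Letting $s\to T$ in the first equality and $s\to0$ in the second, we get $[u(0),v(T)]=[u(T),v(0)]$. This is \eqref{III_rec}.
\end{proof}

Next we construct solutions. Put $L^2_T=L^2((0,T);\gH)$; its elements are extended by zero to $\R$.

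\begin{lemma}\label{lem_exist}
Let $S\ge\delta>0$ be self-adjoint in $\gH$. There are bounded operators $\Pi:\gH\to L^2_T$ and $G:L^2_T\to L^2_T$ such that $v=\Pi g+GF$ is a solution of $Jv'+Sv=F$ with $v_\inc=g$ and
\begin{equation}\label{III_en}
\|v_\out\|^2+2\int_0^T\|S^{1/2}v\|^2dt\le\|g\|^2+2\re\int_0^T(F,v)\,dt .
\end{equation}
Suppose, in addition, that $|e^{-tS}f|\le e^{-tD}|f|$ for a self-adjoint $D\ge\delta$. Then:
\begin{itemize}
\item[$(i)$] if $h\in\gH$, $e^{-tD}h\le h$ for all $t>0$, and $|g|\le h$, then $|\Pi g|\le h$;
\item[$(ii)$] the Fourier multiplier $\cG$ in $L^2(\R;\gH)$ with symbol $(D+\I\tau J)^{-1}$ preserves positivity, and $|GF|\le\cG|F|$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $R_n=n(n+S)^{-1}$ and $S_n=n(I-R_n)$. Then $\|R_n\|<1$, the bounded operators $S_n$ increase, $S_1\ge\delta/(1+\delta)$, and $S_n\varphi\to S\varphi$ for $\varphi\in\dom S$. The operator $M_n=n(n+J\frac d{dt})^{-1}$ in $L^2(\R;\gH)$ is given by
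\[
(M_nw)(t)=\int_0^\infty ne^{-ns}\big(P_+w(t-s)+P_-w(t+s)\big)ds .
\]
It is a positivity preserving contraction. Let $e_n(t)=e^{-nt}P_++e^{-n(T-t)}P_-$. The problem $Jv'+S_nv=F$, $v_\inc=g$, is equivalent to
\begin{equation}\label{III_fix}
v=e_ng+M_n(R_nv+F/n)\quad\text{on }(0,T).
\end{equation}
Iteration gives a unique solution $v_n\in L^2_T$, and $v_n'\in L^2_T$. Multiplying the equation by $v_n$ and using \eqref{III_io}, we obtain \eqref{III_en} for $v_n$ and $S_n$, with equality.

Hence the operators $(g,F)\mapsto(v_n,(v_n)_\out)$ are uniformly bounded, and a subsequence converges in the weak operator topology. The limit defines $\Pi$, $G$ and $v_\out$. For $\varphi\in\dom S$ and $\chi\in C^1[0,T]$ we can pass to the limit in
\[
\chi\,[v_n,\varphi]\Big|_0^T=\int_0^T\big(\chi'[v_n,\varphi]-\chi\,(v_n,S_n\varphi)+\chi\,(F,\varphi)\big)dt,
\]
so $v$ is a solution. To get \eqref{III_en}, use $S_n\ge S_k$ for $n\ge k$ and weak lower semicontinuity, and then let $k\to\infty$.

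Now put $Q_n=n(n+D)^{-1}$ and $D_n=n(I-Q_n)$. Taking Laplace transforms, we find $|R_nf|\le Q_n|f|$, and $Q_nh\le h$ in case $(i)$.

$(i)$ If $|v|\le h$ on $(0,T)$, then $|e_ng+M_nR_nv|\le e_nh+(I-e_n)h=h$ there. Thus the iteration preserves the closed convex set $\{|v|\le h\}$. This set therefore contains $v_n$ and the weak limit $\Pi g$.

$(ii)$ For $g=0$, equation \eqref{III_fix} gives
\[
|v_n|\le\frac1n\sum_{j\ge0}(M_nQ_n)^jM_n|F|=:\cG_n|F| .
\]
The operator $\cG_n$ preserves positivity and is the Fourier multiplier with symbol $(D_n+\I\tau J)^{-1}$. These symbols are uniformly bounded. They converge strongly to $(D+\I\tau J)^{-1}$, because $D_n\varphi\to D\varphi$ on $\dom D$. Hence $\cG_n\to\cG$ strongly. It remains to note that the set of pairs $\{(v,w):|v|\le w\}$ is closed and convex.
\end{proof}

\begin{proposition}\label{prop_slab}
If $T$ is small enough, then for every $g\in\gH$ equation \eqref{III_eq} has exactly one solution with $u_\inc=g$. It belongs to $L^2((0,T);\dom\ga)$ and satisfies
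\begin{equation}\label{III_ineq}
[u(T),u(T)]+2\int_0^T\ga[u(t)]\,dt\le[u(0),u(0)] .
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem_exist} to $S=A+\kappa$ and $D=B+\kappa\ge1$. We have $\|(D+\I\tau J)^{-1}\|\le1$ for all real $\tau$. By \eqref{II_res} there are $\eta<1$ and $N$ such that $\kappa\|(D+\I\tau J)^{-1}\|\le\eta$ for $|\tau|\ge N$. Fix $\eta_1\in(\eta,1)$.

\emph{Existence.} For $F\in L^2_T$ the Fourier transform of $|F|$ is bounded in norm by $\sqrt T\|F\|$. By Lemma \ref{lem_exist}$(ii)$ and Plancherel's theorem,
\[
\|\kappa GF\|^2\le\big(\eta^2+\kappa^2NT/\pi\big)\|F\|^2\le\eta_1^2\|F\|^2
\]
if $T$ is small. Hence the series
\begin{equation}\label{III_ser}
u=\sum_{j\ge0}(\kappa G)^j\,\Pi g
\end{equation}
converges in $L^2_T$, and $u=\Pi g+G(\kappa u)$. Thus $u$ solves \eqref{III_eq} with $u_\inc=g$. Inequality \eqref{III_en} with $F=\kappa u$ shows that $u\in L^2((0,T);\dom\ga)$ and, by \eqref{III_io}, gives \eqref{III_ineq}.

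\emph{Bounded solutions.} Suppose that $|F(t)|\le k$ on $(0,T)$ for some $k\in\gH$. The function
\[
\chi(t)=e^{\sqrt T-|t|/\sqrt T}=e^{\sqrt T}\int_\R e^{\I\tau t}d\varrho(\tau),\qquad d\varrho(\tau)=\frac{\sqrt T\,d\tau}{\pi(1+T\tau^2)},
\]
is positive, and $\chi\ge1$ on $[0,T]$. Therefore
\[
|\kappa GF|\le\kappa\,\cG(\chi k)\le k':=\kappa e^{\sqrt T}\int_\R\big|(D+\I\tau J)^{-1}k\big|\,d\varrho(\tau).
\]
The function $k'$ does not depend on $t$, and for small $T$
\[
\|k'\|\le e^{\sqrt T}\big(\eta+\kappa N\sqrt T\big)\|k\|\le\eta_1\|k\| .
\]
Choose $h_0\in\gH$ with $h_0>0$ a.e. and put $h=\int_0^\infty e^{-sD}h_0\,ds$. Then $e^{-tD}h\le h$. Also $h>0$ a.e., since $e^{-sD}h_0\ge0$ tends to $h_0$ as $s\to0$. Let $|g|\le Ch$. By Lemma \ref{lem_exist}$(i)$ and induction, the $j$-th term of \eqref{III_ser} is dominated by a function independent of $t$ whose norm is at most $C\eta_1^j\|h\|$. So the solution \eqref{III_ser} is bounded in $\gH$. As $C$ is arbitrary, the incoming data of bounded solutions are dense in $\gH$.

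\emph{Uniqueness.} Let $u$ be a solution with $u_\inc=0$. By \eqref{III_rec}, $u_\out$ is orthogonal to a dense set. Hence $u(0)=u(T)=0$, and $u=0$ by \eqref{III_rep}.
\end{proof}

\subsection{The critical point $\infty$}\label{ss_inf}

We can now prove the main result.

\begin{theorem}\label{th_main}
Assume Hypothesis \ref{hyp}, and let $\gH=\cK_0[\dotplus]\cK_1$ separate $\infty$. Then:
\begin{itemize}
\item[$(i)$] the subspaces $\cL_+(L_1)$ and $\cL_-(L_1)$ are maximal in $\cK_1$;
\item[$(ii)$] $[f,f]+\Sigma_-(f)=\Sigma_+(f)$ for all $f\in\cK_1$, where $\Sigma_\pm$ refer to $L_1$;
\item[$(iii)$] for every maximal nonnegative subspace $\cM$ of $\cK_0$, restriction to $X_+$ is an isomorphism of $\cM\dotplus\cL_+(L_1)$ onto $L^2(X_+,m)$. The analogous statement holds for $X_-$.
\end{itemize}
If $A$ is positive definite, one may take $\cK_0=\{0\}$.
\end{theorem}
\begin{proof}
Let $f\in\cK_1$ be orthogonal to $\cL_-(L_1)$. By \eqref{II_dual} and \eqref{II_E}, $E_-f=0$. Hence $u(t)=e^{-t\Lambda}f$ is well defined, $u(t)\in\cL_+(L_1)$ for $t>0$, and $u$ is a solution of \eqref{III_eq} with $u(0)=f$. Let $T$ be small. By uniqueness, $u$ is the solution given by Proposition \ref{prop_slab} for the data $u_\inc$. Thus it satisfies \eqref{III_ineq}, and Lemma \ref{lem_rec} yields
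\[
[f,f]\ge[u(T),u(T)]+2\int_0^T\ga[u(t)]\,dt=\lim_{t\downarrow0}\,[u(t),u(t)]\ge0 .
\]
So the orthogonal companion of $\cL_-(L_1)$ in $\cK_1$ is nonnegative, and $\cL_-(L_1)$ is maximal. Replacing $J$ by $-J$, we get the same for $\cL_+(L_1)$. This proves $(i)$, and $(ii)$ follows from Lemma \ref{lem_pars}.

Finally, $\cM\dotplus\cL_+(L_1)$ is closed and nonnegative. Its companion is the orthogonal sum of two nonpositive subspaces, so \eqref{II_max} gives $(iii)$.
\end{proof}

\begin{corollary}\label{cor_disc}
Let $A$ be a regular Sturm--Liouville operator or an elliptic operator as in Proposition \ref{prop_ex}$(i)$--$(ii)$, and let $J=\sgn\omega$. Let $\cK_0$ be the finite-dimensional sum of the root subspaces of $L$ for the eigenvalues with $|\lambda|\le R$, where $R$ is sufficiently large. Take a basis of a maximal nonnegative subspace of $\cK_0$ and a basis of each eigenspace with $\lambda>R$. Then the restrictions of these functions to $X_+$ form a complete and minimal system in $L^2(X_+,\omega)$.

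If $A$ is positive definite, this holds with $R=0$, and \eqref{I_04} is valid.
\end{corollary}
\begin{proof}
The system is complete in $\cM\dotplus\cL_+(L_1)$, where $\cM$ is the chosen subspace of $\cK_0$. It is minimal, since the Riesz projections of $L$ are bounded and have finite rank. Both properties are preserved by the isomorphism in Theorem \ref{th_main}$(iii)$.
\end{proof}

Note that $\cM$ can always be chosen invariant under $L$ (see \cite{Bog}), in which case it has a basis of root functions.

We return to the forward-backward equation, now on intervals of any length.

\begin{theorem}\label{th_wp}
Assume Hypothesis \ref{hyp}, and let $A$ be positive definite.
\begin{itemize}
\item[$(i)$] For all $T>0$ and $g\in\gH$, equation \eqref{III_eq} has exactly one solution with $u_\inc=g$. It satisfies
\[
\|u_\out\|^2+2\int_0^T\ga[u(t)]\,dt=\|g\|^2 .
\]
\item[$(ii)$] For every $g\in L^2(X_+,m)$ there is exactly one solution on $[0,\infty)$ with $P_+u(0)=g$ and $\sup_{t\ge1}\|u(t)\|<\infty$. It is $u(t)=e^{-t\Lambda}f$, where $f\in\cL_+$ and $P_+f=g$. Moreover,
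\[
\|P_-u(0)\|^2+2\int_0^\infty\ga[u(t)]\,dt=\|g\|^2 .
\]
\item[$(iii)$] Suppose that $B$ is positive definite too, and that $|g|\le h$, where $h\in\gH$ and $e^{-tB}h\le h$ for all $t>0$. Then the solution in $(ii)$ satisfies $|u(t)|\le h$, and $\|u(t)-u(0)\|\to0$ as $t\downarrow0$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ Existence is Lemma \ref{lem_exist} with $S=A$. Let $u$ be any solution, and take $\cK_0=\{0\}$. By \eqref{III_rep} and \eqref{II_E}, we have $\Sigma_-(u(0))<\infty$ and $\Sigma_\pm(u(t))\to\Sigma_\pm(u(0))$ as $t\to0$. Theorem \ref{th_main}$(ii)$ now shows that $[u(t),u(t)]$ is continuous at $0$. The same holds at $T$. Integrating $\frac d{dt}[u,u]=-2\ga[u]$ gives the energy identity, and hence uniqueness.

$(ii)$ The function $e^{-t\Lambda}f$ is a solution and tends to zero in $\gH$ as $t\to\infty$. The identity follows from $(i)$. For any solution bounded on $[1,\infty)$, letting $T\to\infty$ in \eqref{III_rep} gives $E_-u(0)=0$, that is, $u(0)\in\cL_-^{[\perp]}$. This subspace is nonnegative and contains the maximal subspace $\cL_+$, so it equals $\cL_+$. Thus $u(0)=f$.

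$(iii)$ Use Lemma \ref{lem_exist} with $S=A$ and $D=B$. By $(i)$, $u=\Pi g+\Pi P_-u(T)$ on $(0,T)$. Here $|\Pi g|\le h$, the norm of $\Pi$ is bounded uniformly in $T$ by \eqref{III_en}, and $\|u(T)\|\to0$ as $T\to\infty$. Hence $|u(t)|\le h$, and $u(t)\to u(0)$ weakly as $t\downarrow0$. If $|g|=h$ on $X_+$, then $\|P_+u(t)\|\le\|g\|$, so $P_+u(t)\to g$ in norm. Every $g$ with $|g|\le h$ is the mean of two such complex functions. It remains to recall that $P_+$ is bounded below on $\cL_+$.
\end{proof}

If the spectrum is discrete, then $(iii)$ is a half-range expansion theorem:
\begin{equation}\label{III_abel}
g=\lim_{t\downarrow0}\sum_{\lambda_n>0}c_ne^{-\lambda_nt}\varphi_n\quad\text{in }L^2(X_+,m),\qquad c_n=[f,\varphi_n],\qquad\sum_{\lambda_n>0}|c_n|^2\le\|g\|^2 .
\end{equation}

\subsection{The critical point $0$}\label{ss_zero}

We turn to periodic coefficients, where $0$ may lie in the essential spectrum. On the whole line this causes no harm.

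\begin{corollary}\label{cor_per}
Let $p=1$, let $q$ and $\omega$ be $2\pi$-periodic, and let the operator $L$ in $L^2(\R,|\omega|)$ be $J$-positive. Then $\cL_+(L)$ and $\cL_-(L)$ are maximal.
\end{corollary}
\begin{proof}
The operator $L$ is definitizable. The Gelfand transform turns $L$ into the direct integral of the operators $L(\vartheta)=JA(\vartheta)$ on $[0,2\pi]$ with quasi-periodic boundary conditions, and $E(\Delta)$ into the direct integral of their spectral projections (see \cite[Section 3]{Ko11}). By Floquet theory, $A(\vartheta)$ is positive definite for $0<\vartheta<2\pi$.

Let $f=P_+f$ be orthogonal to $\cL_+$. Then $E([1/n,n])f=0$ for all $n$. Hence, for a.e. $\vartheta$, the fibre $f(\vartheta)$ is supported in $X_+$ and orthogonal to $\cL_+(L(\vartheta))$. By Corollary \ref{cor_disc}, $f=0$. The proof for $\cL_-$ is the same.
\end{proof}

Periodic operators on the half-line were studied by Daho and Langer \cite{DL}. Let $\omega$ be $2\pi$-periodic with $\int_0^{2\pi}\omega\,dx=0$. Define $W$, $\mu$ and $\nu>0$ by
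\[
W(x)=\int_0^x\omega\,dy,\qquad \mu=\frac1{2\pi}\int_0^{2\pi}W\,dx,\qquad \nu^2=\frac1{2\pi}\int_0^{2\pi}(W-\mu)^2dx .
\]

\begin{theorem}\label{th_zero}
Let $L=-\frac1\omega\frac{d^2}{dx^2}$ in $L^2((0,\infty),|\omega|)$, with the boundary condition $y'(0)=0$. Then $L$ is $J$-positive and $\rho(L)\ne\emptyset$. The subspace $\cL_+$ is maximal if and only if $\mu\le\nu$, and $\cL_-$ is maximal if and only if $\mu\ge-\nu$.
\end{theorem}
\begin{proof}
The form of $A=JL$ is $\int|y'|^2dx$, and nonzero constants are not in $\gH$. So $A$ is positive and $e^{-tA}$ preserves positivity. It suffices to consider $\cL_+$, since we can replace $\omega$ by $-\omega$.

\emph{Step 1: the spectral function near $0$.} For $Y=(y,\,y'/z+Wy)^\top$ the equation $-y''=z\omega y$ becomes
\[
Y'=z\begin{pmatrix}-W&1\\-W^2&W\end{pmatrix}Y .
\]
Its monodromy matrix is $I+2\pi zM+O(z^2)$, where $M=\left(\begin{smallmatrix}-\mu&1\\-\mu^2-\nu^2&\mu\end{smallmatrix}\right)$. The eigenvalues $\pm\I\nu$ of $M$ are simple, with eigenvectors $(1,\mu\pm\I\nu)^\top$. Hence there is a Floquet solution $\psi(x,z)$, analytic near $z=0$, with
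\begin{gather*}
\psi(0,z)=1,\qquad \psi'(0,z)=zr(z),\qquad r(0)=\mu+\I\nu,\\
\psi(x+2\pi,z)=e^{\I\theta(z)}\psi(x,z),\qquad\theta(z)=2\pi\nu z+O(z^2).
\end{gather*}
Moreover, $\psi(x,z)=1+O(z)$ uniformly on $[0,2\pi]$. For real $z$ the two multipliers are complex conjugate and their product is $1$, so $\theta(z)$ is real. Fix a small $\varepsilon>0$ such that $\theta'>0$ and $\im r>0$ on $\Delta_0=[-\varepsilon,\varepsilon]$.

Let $c(x,z)$ be the solution with $c(0,z)=1$ and $c'(0,z)=0$. For small $z$ in the upper half-plane, the Green function $-c(x,z)\psi(y,z)/(zr(z))$, $x\le y$, decays exponentially in $y-x$. Thus $z\in\rho(L)$. For real compactly supported $f$ we get
\[
[(L-z)^{-1}f,f]=-\frac{\widehat f(z)^2}{zr(z)}+\text{a real entire function},\qquad \widehat f(z)=\int_0^\infty f\,c(\cdot,z)\,\omega\,dx .
\]
Stone's formula gives
\begin{equation}\label{III_stone}
[E(\Delta)f,f]=\int_\Delta\widehat f(\lambda)^2\,\frac{\im r(\lambda)}{\pi|r(\lambda)|^2}\,\frac{d\lambda}\lambda
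\end{equation}
for compact intervals $\Delta\subset\Delta_0\setminus\{0\}$. It also holds for $\Delta=\Delta_0$ if $\widehat f(0)=0$, since then the resolvent form has no singularity at $0$.

Put $\gamma=\arctan(\mu/\nu)$, so that $\mu\le\nu$ means $\gamma\le\pi/4$. For $\lambda\in\Delta_0$ we have $c=\re(\alpha\psi)$, where $\alpha=\I\overline r/\im r$ and $\alpha(0)=e^{\I\gamma}/\cos\gamma$. With a real $f\in\gH$ we associate the Hardy class function $\mathbf f(\zeta)=\sum_{n\ge0}f(\cdot+2\pi n)\zeta^n$ with values in $L^2((0,2\pi),|\omega|)$, and the scalar function
\[
F(\zeta)=\int_0^{2\pi}\mathbf f(\zeta)\,\omega\,dx\in H^2 .
\]
Every $F\in H^2$ with real coefficients arises in this way from an $f$ with $\|f\|\le C\|F\|$: take a suitable multiple of $\sgn\omega$ on each period. The formula
\[
\widehat f(\lambda)=\re\Big(\alpha(\lambda)\int_0^{2\pi}\mathbf f(e^{\I\theta(\lambda)})\,\psi(\cdot,\lambda)\,\omega\,dx\Big)
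\]
extends the map $f\mapsto\widehat f\in L^2(\Delta_0)$ continuously to all real $f\in\gH$. It shows that
\begin{equation}\label{III_hat}
\widehat f(\lambda)=\frac{\re\big(e^{\I\gamma}F(e^{\I\theta(\lambda)})\big)}{\cos\gamma}+\lambda\,e_f(\lambda),\qquad\|e_f\|_{L^2(\Delta_0)}\le C\|f\| .
\end{equation}
By continuity, \eqref{III_stone} holds for all real $f$ when $0\notin\Delta$.

\emph{Step 2: $\gamma>\pi/4$.} Let $s=1-2\gamma/\pi\in(0,1/2)$, and choose $f$ with $F=(1-\zeta)^{-s}\in H^2$. For small $\pm\theta>0$,
\[
\re\big(e^{\I\gamma}F(e^{\I\theta})\big)=|\theta|^{-s}\big(\cos(\gamma\pm\pi s/2)+O(\theta)\big).
\]
The cosine equals $0$ for the upper sign and $\sin2\gamma\neq0$ for the lower sign. By \eqref{III_stone} and \eqref{III_hat}, the vector $f_0=E(\Delta_0)f$ has $\Sigma_+(f_0)<\infty$ and $\Sigma_-(f_0)=\infty$. By Lemma \ref{lem_pars}, $\cL_+$ is not maximal.

\emph{Step 3: $\gamma\le\pi/4$.} Let $f\in\cL_+^{[\perp]}$. We must show that $[f,f]\le0$. Since $L$ commutes with complex conjugation, we may assume that $f$ is real. Hypothesis \ref{hyp}$(b)$ holds, and Theorem \ref{th_main} with $\cK_0=E(\Delta_0)\gH$ shows that $f-E(\Delta_0)f$ is a nonpositive vector. It remains to prove that $[E(\Delta_0)f,f]\le0$.

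By \eqref{III_stone}, $\widehat f=0$ on $(0,\varepsilon)$. Put $\beta=2\gamma/\pi\in(-1,1/2]$ and $\Phi=(1-\zeta)^{-\beta}F$. For $\theta>0$ we have $(1-e^{\I\theta})^{-\beta}=\theta^{-\beta}e^{\I\gamma}(1+O(\theta))$. So \eqref{III_hat} implies that the even function $\re\Phi(e^{\I\theta})$ belongs to $L^2((-\pi,\pi),|\theta|^{2\beta-1})$, and in particular to $L^2$. Let $\Phi_1\in H^2$ have real coefficients and the same real part on the circle. By a theorem of Hardy and Littlewood \cite{HL} (see also \cite{And}), conjugation is bounded on the even functions in $L^2((-\pi,\pi),|\theta|^a)$ for $-3<a<1$. Therefore $\Phi_1\in L^2(|\theta|^{2\beta-1})$.

The function $\Psi=(1-\zeta)(\Phi-\Phi_1)$ lies in $H^2$ and satisfies $\Psi=\zeta\overline\Psi$ on the circle. Hence $\Psi=b(1+\zeta)$ with a real constant $b$. Then
\[
b(1+\zeta)(1-\zeta)^{\beta-1}=F-(1-\zeta)^\beta\Phi_1
\]
is square integrable on the circle. Since $\beta\le1/2$, this forces $b=0$. Thus $\Phi=\Phi_1$, and $F\in L^2(|\theta|^{-1})$.

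By Smirnov's theorem, $(1-\zeta)^{-1/2}F\in H^2$. As $(1-\zeta)^{1/2}$ is outer, there are real polynomials $p_j$ such that $F_j=(1-\zeta)p_j\to F$ in $L^2(|\theta|^{-1})$. Truncate $f$ to the first $j$ periods and add suitable multiples of $\sgn\omega$ on finitely many periods. This gives real compactly supported functions $f_j\to f$ associated with $F_j$. We have $\widehat{f_j}(0)=F_j(1)=0$, so \eqref{III_stone} holds for $f_j$ with $\Delta=\Delta_0$. By \eqref{III_hat}, $\widehat{f_j}\to\widehat f$ in $L^2(\Delta_0,|\lambda|^{-1})$. Consequently,
\[
[E(\Delta_0)f,f]=\int_{-\varepsilon}^0\widehat f(\lambda)^2\,\frac{\im r(\lambda)}{\pi|r(\lambda)|^2}\,\frac{d\lambda}\lambda\le0 .\qedhere
\]
\end{proof}

\subsection{Examples}\label{ss_ex}

\begin{example}
Let $\omega(x)=\sgn\sin(2\pi/x)$ on $(0,2\pi)$, with $p=1$, $q=0$ and Dirichlet conditions. Pyatkov \cite{Py89} showed that the eigenfunctions do not form a Riesz basis (see also \cite[Remark 2.2]{Ko11}). Nevertheless, by Corollary \ref{cor_disc} both half-range systems are complete and minimal. Since positive constants satisfy $e^{-tA}h\le h$, every bounded function on $X_+$ has the expansion \eqref{III_abel}. These conclusions remain true for any integrable $\omega\ne0$ a.e., even if both $X_+$ and $X_-$ meet every subinterval in a set of positive measure.
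\end{example}

\begin{example}
The operator $-(\sgn\sin x)\frac{d^2}{dx^2}$ in $L^2(\R)$ is not similar to a self-adjoint operator \cite{Ko11}, but it is half-range complete by Corollary \ref{cor_per}. For this weight,
\[
\mu=\frac\pi2>\frac\pi{2\sqrt3}=\nu .
\]
Hence $\cL_+$ is not maximal for the Neumann operator on the half-line. That operator is the restriction of $-(\sgn\sin|x|)\frac{d^2}{dx^2}$ to the even functions in $L^2(\R)$, so the latter is not half-range complete either. In particular, the last assertion of Theorem \ref{th_main} fails if $A$ is merely positive.
\end{example}

\begin{example}\label{ex_4}
Let $x_k=k^{-2}$, $I_k=(x_{k+1},x_k)$ and $d_k=|I_k|\asymp k^{-3}$, $k\ge1$. Let $\chi$ be the Legendre polynomial of degree $3$ for $[0,1]$, and put
\[
p(x)=2^k,\qquad\omega(x)=1+k\chi(\xi),\qquad\xi=\frac{x-x_{k+1}}{d_k},\qquad x\in I_k .
\]
Then $1/p,\omega\in L^1(0,1)$ and $\omega\ne0$ a.e. Let $A$ be the operator in $L^2((0,1),|\omega|)$ defined by the form $\ga[y]=\int_0^1p|y''|^2dx$ with $y(1)=y'(1)=0$. It is positive definite and has discrete spectrum. We claim that \emph{the eigenfunctions of $(py'')''=\lambda\omega y$ with $\lambda<0$ are not complete in $L^2(X_-,|\omega|)$}. By Lemma \ref{lem_pars}, it suffices to find $f\in\gH$ with
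\begin{equation}\label{III_def}
\Sigma_\pm(f)<\infty,\qquad\Sigma_+(f)-\Sigma_-(f)=[f,f]+\tfrac13 .
\end{equation}

Put $\ell_k(x)=x_k^{-3/2}(x_k-x)$. Since $\chi$ is orthogonal to quadratic polynomials, for every affine function $l$ we have
\begin{equation}\label{III_mom}
\int_0^{x_k}\ell_k\,l\,\omega\,dx=\frac14\int_0^{x_k}x^{-1/2}\,l\,dx,\qquad\int_0^{x_k}\ell_k^2\,\omega\,dx=\frac13 .
\end{equation}
On $I_k$ we require that $f$ be real, tangent to $\ell_k$ at $x_k$ and to $\ell_{k+1}$ at $x_{k+1}$, and that
\begin{equation}\label{III_mom2}
\int_{I_k}f\,l\,\omega\,dx=\frac14\int_{I_k}x^{-1/2}\,l\,dx\qquad\text{for all affine }l .
\end{equation}
In the variable $\xi$, this prescribes $f$ and $f_\xi$ at $0$ and $1$, and the integrals $\int_0^1f\xi^j(\chi+1/k)\,d\xi$ for $j=0,1$. The prescribed values are bounded uniformly in $k$, and the six functionals converge to linearly independent functionals on $C^2[0,1]$. So for some $k_0\ge2$ and all $k\ge k_0$ we can meet these conditions with $|f|+d_k^2|f''|\le C$ on $I_k$. Extend $f$ to $[x_{k_0},1]$ by a cubic polynomial so that $f\in C^1(0,1]$ and $f(1)=f'(1)=0$. Then $f$ is bounded, and hence $f\in\gH$.

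For $k\ge k_0$ let $f_k=\ell_k$ on $[0,x_k]$ and $f_k=f$ on $[x_k,1]$. Then $f_k\in\dom\ga=\dom\Lambda$. By \eqref{III_mom} and \eqref{III_mom2},
\begin{equation}\label{III_fk}
[f_k,f_k]\to[f,f]+\tfrac13,\qquad[f_k-f,l]=0\quad\text{for all affine }l .
\end{equation}
The function $g_k=f_{k+1}-f_k$ vanishes on $[x_k,1]$, and $g_k''$ is supported in $\overline{I_k}$. Hence
\[
\|\Lambda g_k\|_\cE^2=\ga[g_k]\le C2^kk^9 .
\]
Since $g_k$ is orthogonal to affine functions, Taylor's formula gives $[g_k,y]=\int_0^1G_k\overline{y''}\,dx$ for $y\in\dom\ga$, where $G_k(x)=\int_x^1(t-x)g_k(t)\omega(t)\,dt$. On $I_j$, $j\ge k$, we have $|g_k|\le C(j-k+1)$, and $\int_{I_j}|\omega|\le Ck^{-2}$. Thus $|G_k|\le C(j-k+1)^3k^{-5}$ on $I_j$, and by \eqref{II_dual}
\[
\|g_k\|_\cE^2\le\int_0^{x_k}\frac{|G_k|^2}p\,dx\le C2^{-k}k^{-13}.
\]
Put $\tau_k=2^kk^{11}$. This sequence is lacunary, so $\sum_k|\lambda|/(\tau_k+\lambda^2/\tau_k)$ is bounded on $\R$. The Cauchy--Schwarz inequality in the spectral representation of $\Lambda$ gives
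\[
\Big\||\Lambda|^{1/2}\sum_{k=n}^Ng_k\Big\|_\cE^2\le C\sum_{k=n}^N\big(\tau_k\|g_k\|_\cE^2+\tau_k^{-1}\|\Lambda g_k\|_\cE^2\big)\le C\sum_{k\ge n}k^{-2}.
\]
Therefore $f_k$ converges in $\dom|\Lambda|^{1/2}$.

The limit is $f$. Indeed, on $[0,x_k]$ any $y\in\dom\ga$ differs from an affine function by $O(x_k^{3/2})$, while $|f_k-f|\le Cx_k^{-1/2}$ there. So $[f_k-f,y]\to0$ by \eqref{III_fk}, which means that $f_k\to f$ weakly in $\cE$. Finally, $[f_k,f_k]=\Sigma_+(f_k)-\Sigma_-(f_k)$ by \eqref{II_dual} and \eqref{II_E}. Passing to the limit, we obtain \eqref{III_def}.
\end{example}

We do not know whether there is a fourth order example with $p\equiv1$.

\end{document}
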